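\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title[Almost sure divergence of Dirichlet series]{Bohr's theorem and almost sure divergence in Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\mes}{\mathfrak m}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\card}{card}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

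\begin{document}

\begin{abstract}
Bayart asked whether a frequency satisfying Bohr's theorem on uniform convergence must satisfy Helson's theorem on almost sure convergence. We show that the answer is negative for coefficients in any Schatten class $\mathcal S_p$, $p\neq2$. For scalar coefficients, we construct a frequency for which the monomials are a Schauder basis of $\mathcal H_1(\lambda)$ and yet Helson's theorem fails. In particular, there is a set of integers on which all Fourier series converge in $L_1$, while one of them diverges almost everywhere. We do not settle the scalar question itself, but we prove that it is equivalent to a Khintchine type inequality, which is a quantitative form of the $\Lambda(q)$ problem for sets of uniform convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems of Bohr and Helson}
Let $\lambda=(\lambda_n)$ be a frequency, that is, a strictly increasing unbounded sequence of nonnegative numbers. It satisfies \emph{Bohr's theorem} if every series $\sum a_ne^{-\lambda_ns}$ which converges somewhere, and whose sum has a bounded holomorphic extension to $\re s>0$, converges uniformly on $\re s>\veps$ for each $\veps>0$. Bohr \cite{Bohr} proved this for $\lambda=(\log n)$. The property is central in the general theory. It is equivalent to the completeness of the space of bounded $\lambda$-Dirichlet series \cite{DSHelson}, and it does not change if the coefficients are taken in a Banach space \cite{CDMS}.

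We use the Hardy spaces of Defant and Schoolmann \cite{DS19}. A $\lambda$-Dirichlet group is a compact abelian group $G$ with a continuous homomorphism $\beta:\RR\to G$ of dense range, and characters $h_{\lambda_n}$ such that $h_{\lambda_n}(\beta(t))=e^{-i\lambda_nt}$. For a Banach space $X$, let $H_r^\lambda(G,X)$ be the space of functions in $L_r(G,X)$ with spectrum in $\{h_{\lambda_n}\}$. We omit $X$ when $X=\CC$. The corresponding space of Dirichlet series, $\mathcal H_r(\lambda,X)$, does not depend on $G$. Put $S_Nf=\sum_{n\le N}\hat f(h_{\lambda_n})h_{\lambda_n}$. Then Bohr's theorem holds if and only if
\begin{equation}\label{eq:bohr}
\forall\delta>0,\ \exists C>0,\ \forall N,\qquad
\|S_N\|_{H_\infty^\lambda(G)\to H_\infty^\lambda(G)}\le Ce^{\delta\lambda_N}
\end{equation}
(see \cite[Section 4.1]{Bayart}).

We say that $\lambda$ satisfies \emph{Helson's theorem} if, for each $f\in H_1^\lambda(G)$ and almost every $\omega\in G$, the series
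\begin{equation}\label{eq:series}
\sum_n\hat f(h_{\lambda_n})h_{\lambda_n}(\omega)e^{-\lambda_ns}
\end{equation}
converges on $\re s>0$. The associated maximal inequality is
\begin{equation}\label{eq:max}
\forall\delta>0,\ \exists C>0,\ \forall N,\ \forall f\in H_1^\lambda(G),\qquad
\Big\|\max_{n\le N}|S_nf|\Big\|_1\le Ce^{\delta\lambda_N}\|f\|_1 .
\end{equation}
Helson \cite{Helson} considered $H_2^\lambda(G)$. In $H_r^\lambda(G)$ with $r>1$, almost sure convergence holds for every frequency \cite{DSHelson}. For $r=1$ it was obtained in \cite{DSHelson} under Landau's separation condition, and then in \cite{Bayart} under a weaker condition, called (NC).

\begin{theoremA}[Bayart]
Condition (NC) implies both \eqref{eq:bohr} and \eqref{eq:max}. There are frequencies for which Helson's theorem fails.
\end{theoremA}

Bayart then asked whether \eqref{eq:bohr} implies \eqref{eq:max}, and whether Bohr's theorem implies Helson's theorem \cite[Section 4.1]{Bayart}.

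\subsection{Two negative answers}
There is a natural way to attack this question. By the Hahn--Banach theorem, \eqref{eq:bohr} says that $S_N$ is the convolution with a measure of norm at most $Ce^{\delta\lambda_N}$. The same bound therefore holds on $H_1^\lambda(G)$, and even on $H_r^\lambda(G,X)$ for all $r$ and $X$. Our first two results show that neither of these consequences leads to almost sure convergence.

Call $f\in H_1^\lambda(G,X)$ \emph{totally divergent} if, for almost every $\omega$, the series \eqref{eq:series} converges at no point of $\CC$. Let $\mathcal S_p$ be the Schatten class, $\mathcal S_\infty$ being the space of compact operators.

\begin{theorem}\label{thm:matrix}
There are a frequency $\lambda$ and a $\lambda$-Dirichlet group $G$ such that
\begin{enumerate}[(a)]
\item the operators $S_N$ are uniformly bounded on $H_\infty^\lambda(G)$, so that $\lambda$ satisfies Bohr's theorem;
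\item for every $p\in[1,\infty]$ with $p\neq2$, the space $H_1^\lambda(G,\mathcal S_p)$ contains a totally divergent function.
\end{enumerate}
\end{theorem}

Thus Bohr's theorem does not imply Helson's theorem even for coefficients in a uniformly convex space. The remaining case $p=2$ is the scalar one: a Hilbert space embeds isometrically in $L_1$, so \eqref{eq:max} is equivalent to its $\mathcal S_2$-valued version.

\begin{theorem}\label{thm:basis}
There are a frequency $\lambda$ and a $\lambda$-Dirichlet group $G$ such that $(h_{\lambda_n})$ is a Schauder basis of the scalar space $H_1^\lambda(G)$, and this space contains a totally divergent function.
\end{theorem}

\subsection{The scalar question}
We have not been able to decide Bayart's question for scalar coefficients. We can, however, remove the maximal function from it. For a finite set $B\subset\RR$, let $K_\infty(B)$ be the largest norm of a partial sum operator on the exponential polynomials with frequencies in $B$, for the supremum norm. The $L_r$-norms of such polynomials are taken in the sense of mean values on $\RR$.

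\begin{theorem}\label{thm:equiv}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item Every frequency satisfying Bohr's theorem satisfies Helson's theorem.
\item Every frequency satisfying \eqref{eq:bohr} satisfies \eqref{eq:max}.
\item There is $C\ge1$ such that, for each finite $B\subset\RR$ and each scalar polynomial $g$ with frequencies in $B$,
\[
\|g\|_{4/3}\le\exp\big((2K_\infty(B))^C\big)\|g\|_1 .
\]
\end{enumerate}
If they are false, then some frequency satisfying Bohr's theorem carries a totally divergent scalar function.
\end{theorem}

This connects the question with an older one. A set $\Lambda\subset\NN$ is a \emph{set of uniform convergence} if every continuous function on $\TT$ with spectrum in $\Lambda$ has a uniformly convergent Fourier series. It is a $\Lambda(q)$-set, $q>1$, if the norms of $L_1$ and $L_q$ are equivalent on polynomials with spectrum in $\Lambda$. Whether every set of uniform convergence is a $\Lambda(q)$-set for some $q>1$ is an open problem, recorded in \cite{LQR}. By Theorem \ref{thm:equiv}, a positive answer to Bayart's question would solve it. On the circle, our results take the following form.

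\begin{corollary}\label{cor:circle}
\begin{enumerate}[(a)]
\item There is $\Lambda\subset\NN$ such that the Fourier series of every $f\in L_1(\TT)$ with spectrum in $\Lambda$ converges in $L_1(\TT)$, while one of these series diverges almost everywhere.
\item Every set of uniform convergence is a $\Lambda(q)$-set for some $q>1$ if and only if every integrable function with spectrum in a set of uniform convergence has an almost everywhere convergent Fourier series.
\end{enumerate}
\end{corollary}

All these statements come from Proposition \ref{prop:main}. As in the counterexample of \cite{Bayart}, we start from a polynomial of Kolmogorov type. We modify its spectrum so that each partial sum becomes a bounded combination of translations. This creates error terms which are much larger than the polynomial itself. We therefore take many copies, arranged as in a Nikodym set: their main terms lie at different places, but their error terms lie at the same few places. The errors then add in $\ell_2$ and become negligible.

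\subsection{Notations}
Haar probability measures are denoted by $\mes$. For $w\in\TT^d$ and $y\in\ZZ^d$, we write $w^y=\prod w_i^{y_i}$. The unit vectors of $\ZZ^d$ are $e_1,\dots,e_d$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\section{Preliminaries}

\subsection{Blocks}
A \emph{block} is a finite subset $B$ of some $\ZZ^d$, ordered by a real linear form which is injective on $B$. A small perturbation of the form does not change the order. Subsets and lexicographic products of blocks are blocks. A finite subset of $\RR$ becomes a block, with the same $L_r$-norms, once we choose a basis of the group that it generates.

For $r\in\{1,\infty\}$, let $K_r(B)$ be the largest norm of the projection onto an initial segment of $B$, acting on the scalar polynomials in $L_r(\TT^d)$ with spectrum in $B$. We shall often use that the projection onto any subset of $\{e_1,\dots,e_d\}$ is contractive, since it consists in integrating out some variables.

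If $F$ is a vector-valued polynomial with spectrum in $B$, we set
\[
F^*(w)=\max_I\Big\|\sum_{y\in I}\hat F(y)w^y\Big\|,
\]
where $I$ runs over the intervals of $B$.

\begin{lemma}\label{lem:glue}
Let $(\Sigma_j)_{j\geq1}$ be blocks, and let $\mu_1\ge1$ and $\mu_{j+1}\ge\mu_j+1$. There are a frequency $\lambda\subset\bigcup_j(\mu_j,\mu_j+1)$ and a $\lambda$-Dirichlet group $G$ with the following properties.
\begin{enumerate}[(a)]
\item If $\lambda_N\in(\mu_j,\mu_j+1)$ and $r\in\{1,\infty\}$, the norm of $S_N$ on $H_r^\lambda(G)$ is at most $1+K_r(\Sigma_j)$.
\item Suppose that for all large $j$ there is an $X$-valued polynomial $F_j$ with spectrum in $\Sigma_j$ such that $\|F_j\|_1\le6$ and $\mes(F_j^*\ge2^je^{j\mu_j})\ge1/20$. Then $H_1^\lambda(G,X)$ contains a totally divergent function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_j\subset\ZZ^{d_j}$. Choose a linear form $L_j$ defining its order and a number $\tau_j$ such that $\tau_j+L_j(\Sigma_j)\subset(\mu_j,\mu_j+1)$. We may assume that the $\tau_j$ and the coefficients of the $L_j$ are together independent over $\QQ$. Let $\lambda$ enumerate $\bigcup_j(\tau_j+L_j(\Sigma_j))$. By Kronecker's theorem, $G=\prod_j(\TT\times\TT^{d_j})$ is a $\lambda$-Dirichlet group. If $(\zeta_j,w_j)$ are its coordinates, the frequency $\tau_j+L_j(y)$ corresponds to the character $\zeta_jw_j^y$. The projections onto the first $j-1$ blocks and onto the $j$-th block are contractive, and (a) follows.

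For (b), let $f=\sum_j2^{-j}\zeta_jF_j(w_j)$. By the second Borel--Cantelli lemma, almost every $\omega$ satisfies $2^{-j}F_j^*(w_j)\ge e^{j\mu_j}$ for infinitely many $j$. If \eqref{eq:series} converged at some $s$, Abel summation would give $\|S_Nf(\omega)\|=O(e^{u\lambda_N})$ with $u=|\re s|+1$. Hence $2^{-j}F_j^*(w_j)=O(e^{2u\mu_j})$, a contradiction.
\end{proof}

\subsection{Encoding an order by characters}
The next lemma is a crude form of the known bound for the approximate rank of the ``greater than'' matrix, see \cite{ALSV}. What matters is that $D$ is polynomial in $\log n$.

\begin{lemma}\label{lem:code}
Let $l\geq1$, $n=2^l$ and $D=400(l+1)^5$. There are $v_1,\dots,v_n\in\TT^D$ and $u_0,\dots,u_n\in\ZZ^D$, with $\|u_x\|_{\ell_1}\le(l+1)D$, such that $v_k^{u_x}$ is within an angle $\pi/10$ of $-1$ if $k\le x$, and within an angle $\pi/10$ of $1$ if $k>x$.
\end{lemma}

\begin{proof}
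Attach independent uniform vectors $\rho_I\in\{-1,1\}^D$ to the dyadic subintervals $I$ of $\{1,\dots,n\}$. There are fewer than $2^{l+1}$ such intervals. For $I\ne I'$, Hoeffding's inequality shows that
\[
|\langle\rho_I,\rho_{I'}\rangle|\le\frac D{10(l+1)^2}
\]
fails with probability at most $2e^{-2(l+1)}$. We may therefore assume that it holds for all $I\neq I'$. Partition $\{1,\dots,x\}$ into at most $l+1$ dyadic intervals and let $u_x$ be the sum of their vectors. Put $\sigma_k=D^{-1}\sum_{I\ni k}\rho_I$. Then $|\langle u_x,\sigma_k\rangle-\mathbf 1_{k\le x}|\le1/10$, and we take $v_k=\exp(i\pi\sigma_k)$ coordinatewise.
\end{proof}

\subsection{A polynomial of Kolmogorov type}
For Theorem \ref{thm:equiv} we need Kolmogorov's example with a bound on its size. Much sharper examples are due to Konyagin \cite{Konyagin}. The following form has a short proof.

\begin{lemma}\label{lem:kolmogorov}
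For each $A\ge2$, there are a block $\Gamma$ with $\card\Gamma\le\exp(A^C)$ and a scalar polynomial $P$ with spectrum in $\Gamma$ such that $\|P\|_1=1$ and $\mes(P^*\ge A)\ge1/2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:code} with an integer $l$ to be chosen, and put $R=10(l+1)D$. Let $\Phi_R$ be the Fej\'er kernel with coefficients $(1-|j|/R)_+$, and let $\Pi(\gamma)=\prod_{i\le D}\Phi_R(\gamma_i)$. Then $\hat\Pi(u_x)\ge9/10$ for all $x$. Define a $2\pi$-periodic function by $v(t)=v_k$ on $[2\pi(k-1)/n,2\pi k/n)$, and set
\[
P(\gamma,t)=\frac1{2\pi}\int_0^{2\pi}\Pi\big(\gamma\,\overline{v(t-s)}\big)\Phi_n(s)\,ds .
\]
This polynomial is nonnegative and has integral $1$. Its spectrum lies in the box $\Gamma=\{-R,\dots,R\}^D\times\{-n,\dots,n\}$, which we order lexicographically.

The coefficient of $\gamma^{u_x}$ in $P$ is $\hat\Pi(u_x)\,\Phi_n\star q_x$, where $q_x=\bar v^{u_x}$. The frequencies $(u_x,j)$ with $j>0$ form an interval of $\Gamma$, and so do those with $j<0$. Subtracting the two corresponding sums, we get
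\begin{equation}\label{eq:conj}
2P^*(\gamma,t)\ge\frac9{20\pi}\left|\int_0^\pi\widetilde\Phi_n(s)\big(q_x(t+s)-q_x(t-s)\big)\,ds\right|,
\end{equation}
where
\[
\widetilde\Phi_n(s)=2\sum_{j=1}^n\Big(1-\frac jn\Big)\sin js=\cot\frac s2-\frac{\sin ns}{2n\sin^2(s/2)} .
\]
Let $\pi/2<t<3\pi/2$ and choose $x$ with $2\pi(x-1)/n\le t<2\pi x/n$. For $2\pi/n\le s\le\pi/2$ we have $\re(q_x(t+s)-q_x(t-s))\ge1$. Since $|\widetilde\Phi_n|\le n$, the other values of $s$ contribute $O(1)$ to the integral. So does the second term of $\widetilde\Phi_n$ on $[2\pi/n,\pi/2]$. Hence \eqref{eq:conj} gives $P^*(\gamma,t)\ge cl-C$. It remains to take for $l$ the integer part of a large constant multiple of $A$.
\end{proof}

\section{Moving the spectrum of a divergent series}

\subsection{Localizers}
We need a function which behaves, in $L_1$, like the indicator of a small set.

\begin{definition}\label{def:loc}
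Let $T\ge1$ be an integer and let $E\subset\TT^d$ have measure $1/(2T)$. An $X$-valued polynomial $g$ on $\TT^d$ is a \emph{$T$-localizer on $E$} if $\|g\|\ge1$ on $E$ and
\begin{equation}\label{eq:loc}
\EE\int_{\TT^d}\Big\|\sum_{i=1}^{T'}Z_i\,g(b_iw)\Big\|\,dw\le5\Big(\frac{T'}T\Big)^{2/3}
\end{equation}
for all $T'\le T$, all $b_1,\dots,b_{T'}\in\TT^d$, and all independent centered complex random variables $Z_i$ with $\EE|Z_i|^2\le1$.
\end{definition}

Taking the $Z_i$ uniform on $\TT$, we see that $\int\max_i\|g(b_iw)\|\,dw$ is also bounded by the right-hand side of \eqref{eq:loc}. The exponent $2/3$ could be replaced by any number in $(1/2,1)$.

\begin{proposition}\label{prop:main}
There is an absolute constant $C_0$ with the following property. Let $A\ge2$, let $T\ge\exp(A^{C_0})$ be an integer, let $B\subset\ZZ^d$ be a block and let $E\subset\TT^d$ have measure $1/(2T)$. Then there is a block $\Sigma$ such that
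\begin{enumerate}[(a)]
\item $K_r(\Sigma)\le K_r(B)+C_0$ for $r=1$ and $r=\infty$;
\item whenever there is an $X$-valued $T$-localizer on $E$ with spectrum in $B$, there is an $X$-valued polynomial $F$ with spectrum in $\Sigma$ satisfying
\[
\|F\|_1\le6\qquad\text{and}\qquad\mes(F^*\ge A)\ge1/20 .
\]
\end{enumerate}
\end{proposition}

The rest of this section is devoted to its proof.

\subsection{Choice of the parameters}
Take $\Gamma\subset\ZZ^{d'}$ and $P$ from Lemma \ref{lem:kolmogorov}, applied to $A+1$. Enlarging $\Gamma$, we may assume that $\Gamma=\{\gamma_1<\dots<\gamma_n\}$ with $n=2^l$ and $2\le l\le A^C$. Write
\[
P(t)=\sum_{k=1}^np_kt^{\gamma_k},\qquad t\in\TT^{d'},
\]
and note that $|p_k|\le1$. Let $D$, $v_k$ and $u_x$ be given by Lemma \ref{lem:code} for this value of $l$.

Put $\rho=1/(10(l+1)D)$. For an integer $M\ge2$, let $\psi$ be the convolution of $M$ copies of the uniform probability density on the arc $|\arg\zeta|\le\rho/M$ of $\TT$. Then $\psi$ is continuous and supported in $|\arg\zeta|\le\rho$. Moreover
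\[
\hat\psi(0)=1,\qquad|\hat\psi(\ell)|\le\min\big(1,(M/(\rho|\ell|))^M\big).
\]
With $J=4M/\rho$, this gives
\[
\tau:=\sum_{|\ell|>J}|\hat\psi(\ell)|\le16\cdot4^{-M}/\rho .
\]
We can thus fix $M\le Cl$ such that $\tau\le1/(200nD)$.

Let $\Psi(\theta)=\prod_{j\le D}\psi(\theta_j)$. Denote by $\mathcal N$ the set of $\nu\in\ZZ^D$ such that $0<|\nu_j|\le J$ for at least one $j$. We have
\[
\sum_{\nu\in\mathcal N}|\hat\Psi(\nu)|\le(2J+2)^D,\qquad
\sum_{\nu\notin\mathcal N,\ \nu\ne0}|\hat\Psi(\nu)|=(1+\tau)^D-1\le\frac1{100n}.
\]
Set $Q=\big(100n(2J+2)^D\big)^6$. Put $\veps_\nu=Q^{-1/6}$ for $\nu\in\mathcal N$, and $\veps_\nu=1$ otherwise. Then
\begin{equation}\label{eq:small}
5n\sum_{\nu\ne0}|\hat\Psi(\nu)|\,\veps_\nu\le\frac1{10}.
\end{equation}
The numbers $D$, $J$ and $\log Q$ are bounded by a fixed power of $l$. Hence $Q^{2JD}\le T$ if $C_0$ is large enough. We put $T_0=\lfloor T/Q^{2JD}\rfloor$.

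\subsection{A Nikodym configuration}
We now construct progressions whose centers are spread out, although their other nearby terms take few values. The device used for this is familiar from arithmetic Kakeya sets (compare \cite{GR}). The use of random translates to fill the group goes back to Stein \cite{Stein}.

Let $\mathcal A$ be the set of families $a=(i_0,(i_{j,\ell}))$, where $1\le i_0\le T_0$ and $1\le i_{j,\ell}\le Q$ for $1\le j\le D$, $0<|\ell|\le J$. Then $T/2\le\card\mathcal A\le T$. Take independent uniformly distributed points $\alpha_i$ and $\alpha_{j,\ell,i}$ of $\TT^d$, and set
\[
b_a=\alpha_{i_0}\prod_{j,\ell}\alpha_{j,\ell,i_{j,\ell}}^{\ell},\qquad
c_{a,j}=\prod_\ell\alpha_{j,\ell,i_{j,\ell}}^{-1},\qquad
c_a^\nu=\prod_{j=1}^Dc_{a,j}^{\nu_j}\quad(\nu\in\ZZ^D).
\]
All these are points of $\TT^d$, and
\begin{equation}\label{eq:nikodym}
b_ac_a^\nu=\alpha_{i_0}\prod_{j,\ell}\alpha_{j,\ell,i_{j,\ell}}^{\ell-\nu_j}.
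\end{equation}
If $0<|\nu_j|\le J$, the right-hand side does not depend on the index $i_{j,\nu_j}$. So for each $\nu\in\mathcal N$, the set $\mathcal A$ splits into groups of $Q$ elements on which $b_ac_a^\nu$ is constant.

If $a\ne a'$, one of the random points occurs in $b_a$ with a nonzero exponent and does not occur in $b_{a'}$. Thus the $b_a$ are pairwise independent and uniformly distributed. Put $\eta=\mes(E)\card\mathcal A\in[1/4,1/2]$. By Bonferroni's inequality, the expected measure of $\bigcup_ab_a^{-1}E$ is at least $\eta-\eta^2/2>1/5$. We fix the points so that
\begin{equation}\label{eq:cover}
\mes\Big(\bigcup_ab_a^{-1}E\Big)\ge\frac15 .
\end{equation}

\subsection{The block $\Sigma$}
For $a\in\mathcal A$ and $y\in\ZZ^d$, let $\theta_a(y)=(c_{a,1}^y,\dots,c_{a,D}^y)\in\TT^D$. Observe that $\theta_a(y)^\nu=(c_a^\nu)^y$. We use variables $(z,t,w)\in\TT^{\mathcal A}\times\TT^{d'}\times\TT^d$ and define
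\[
\Sigma=\big\{(e_a,\gamma_k,y):\ a\in\mathcal A,\ 1\le k\le n,\ y\in B,\ \Psi(\theta_a(y)\bar v_k)\ne0\big\}.
\]
We order $\mathcal A$ arbitrarily and $\Sigma$ lexicographically in $(a,k,y)$.

Fix once and for all a smooth function $\varphi$ on $\TT$, equal to $1$ within an angle $\pi/4$ of $-1$ and to $0$ within an angle $\pi/4$ of $1$. If $(e_a,\gamma_k,y)\in\Sigma$, the angle between $\theta_a(y)^{u_x}$ and $v_k^{u_x}$ is at most $\rho\|u_x\|_{\ell_1}\le1/10$. By Lemma \ref{lem:code},
\[
\mathbf 1_{k\le x}=\varphi\big(\theta_a(y)^{u_x}\big)=\sum_{\ell\in\ZZ}\hat\varphi(\ell)\,(c_a^{\ell u_x})^y .
\]
Therefore, on the part of $\Sigma$ with first coordinate $e_a$, the projection onto $\{k\le x\}$ is a combination of translations in $w$. Its norm is at most $\sum|\hat\varphi(\ell)|$ on every $L_r$.

The initial segment of $\Sigma$ ending at $(e_a,\gamma_k,y)$ is the disjoint union of
\[
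\{a'<a\},\qquad\{a'=a,\ k'\le k-1\},\qquad\{a'=a,\ k'=k,\ y'\le y\}.
\]
The first projection is contractive. The second has norm at most $\sum|\hat\varphi(\ell)|$. The third is obtained by taking the coefficient of $z_at^{\gamma_k}$ and then a partial sum in $w$, so its norm is at most $K_r(B)$. This proves (a).

\subsection{The polynomial $F$}
Let $g$ be a $T$-localizer on $E$ with spectrum in $B$. The polynomial
\[
F(z,t,w)=\sum_{a,k,y}p_k\,\hat g(y)\,b_a^y\,\Psi(\theta_a(y)\bar v_k)\,z_at^{\gamma_k}w^y
\]
has its spectrum in $\Sigma$. For $\nu\in\ZZ^D$ and an interval $I\subset\{1,\dots,n\}$, put
\[
P_I^\nu(t)=\sum_{k\in I}p_k\bar v_k^{\,\nu}t^{\gamma_k},\qquad
V_\nu(z,w)=\sum_az_a\,g(b_ac_a^\nu w),\qquad
W_\nu(w)=\max_a\|g(b_ac_a^\nu w)\| .
\]
We write $P^\nu$ when $I$ is the whole interval. Clearly $P^0=P$ and $|P_I^\nu|\le n$. Expanding $\Psi$ in its absolutely convergent Fourier series, we obtain
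\begin{equation}\label{eq:expand}
F=\sum_\nu\hat\Psi(\nu)P^\nu V_\nu .
\end{equation}

We claim that
\begin{equation}\label{eq:VW}
\|V_\nu\|_1\le5\veps_\nu,\qquad\|W_\nu\|_1\le5\veps_\nu .
\end{equation}
For $\nu\notin\mathcal N$, this is \eqref{eq:loc} and the remark which follows it. For $\nu\in\mathcal N$, we collect the terms according to the groups provided by \eqref{eq:nikodym}. There are at most $T/Q$ groups, and the sum of the $z_a$ over a group has $L_2$-norm $Q^{1/2}$. Hence $\|V_\nu\|_1\le5Q^{1/2}Q^{-2/3}$ and $\|W_\nu\|_1\le5Q^{-2/3}$, which proves the claim.

Since $P$ and $V_0$ depend on different variables, \eqref{eq:small}, \eqref{eq:expand} and \eqref{eq:VW} yield
\[
\|F\|_1\le\|P\|_1\|V_0\|_1+\frac1{10}\le6 .
\]

Finally, fix $a$ and $I$. The frequencies $(e_a,\gamma_k,y)\in\Sigma$ with $k\in I$ form an interval of $\Sigma$, and the corresponding part of $F$ is
\[
z_a\sum_\nu\hat\Psi(\nu)P_I^\nu(t)\,g(b_ac_a^\nu w).
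\]
Isolating $\nu=0$ and maximizing over $a$ and $I$, we find
\[
F^*(z,t,w)\ge P^*(t)W_0(w)-\mathcal R(w),\qquad\text{where }\mathcal R=n\sum_{\nu\ne0}|\hat\Psi(\nu)|W_\nu .
\]
By \eqref{eq:cover}, $W_0\ge1$ on a set of measure at least $1/5$. By \eqref{eq:small} and \eqref{eq:VW}, $\mathcal R\le1$ outside a set of measure at most $1/10$. Also $P^*\ge A+1$ on a set of measure at least $1/2$. Thus $F^*\ge A$ on a set of measure at least $\frac12(\frac15-\frac1{10})=\frac1{20}$. The proof of Proposition \ref{prop:main} is complete. \qed

\section{Failure of Helson's theorem}

\subsection{Coefficients in a Schatten class}
We first look for matrix-valued localizers with spectrum in a block having bounded partial sums. The starting point is the classical fact that the matrix units are not unconditional in $\mathcal S_p$ when $p\ne2$ (see \cite{KP}).

\begin{lemma}\label{lem:matrix}
Let $T\ge1$ be an integer and let $\kappa>0$. There are a block $B$ with $K_\infty(B)\le2$ and a set $E$ such that, for every $p\in[1,\infty]$ with $|1/p-1/2|\ge\kappa$, there is an $\mathcal S_p$-valued $T$-localizer on $E$ with spectrum in $B$.
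\end{lemma}

\begin{proof}
Choose a scalar polynomial $\phi$ on $\TT$ such that $\|\phi\|_1\le4/T$ and $|\phi|\ge2$ on an arc $I$ of measure $1/(2T)$. For $m$ large enough, we may write $\phi(\theta)=\sum_{\eta\in\{-1,1\}^m}\phi_\eta\theta^{\xi_\eta}$ with integers $\xi_\eta$.

Let $q$ be a power of $2$. Let $M_0$ be the $q\times q$ matrix with all entries $1$, and let $M_1$ be a Hadamard matrix of the same size. Then $\|M_0\|_{\mathcal S_p}=q$ and $\|M_1\|_{\mathcal S_p}=q^{1/2+1/p}$. Set $(U,U')=(M_0,M_1)$ if $p>2$, and $(U,U')=(M_1,M_0)$ if $p<2$. In both cases $\|U'\|_{\mathcal S_p}\le q^{-\kappa}\|U\|_{\mathcal S_p}$. Define
\[
Y=\frac{U^{\otimes m}}{\|U\|_{\mathcal S_p}^m},\qquad
Y_\eta=\frac{(U+\eta_1U')\otimes\dots\otimes(U+\eta_mU')}{\|U\|_{\mathcal S_p}^m}.
\]
Schatten norms are multiplicative on tensor products, so
\[
\|Y\|_{\mathcal S_p}=1,\qquad\|Y_\eta-Y\|_{\mathcal S_p}\le(1+q^{-\kappa})^m-1 .
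\]
On the other hand, the $Y_\eta$ have disjoint supports. Indeed, for $i,j\in\{1,\dots,q\}^m$, the entry $(i,j)$ of $Y_\eta$ vanishes unless $\eta$ is equal to $\eta(i,j):=(M_1(i_k,j_k))_{k\le m}$.

For $\zeta\in\TT^{q^m}$, let $\Delta_\zeta$ be the diagonal unitary matrix with entries $\zeta_i$. Put
\[
g(\zeta,\zeta',\theta)=\Delta_\zeta\Big(\sum_\eta\phi_\eta\theta^{\xi_\eta}Y_\eta\Big)\Delta_{\zeta'} .
\]
The spectrum of $g$ lies in $B=\{(e_i,e_j,\xi_{\eta(i,j)})\}$, which we order lexicographically in $(i,j)$. An initial segment of $B$ has the form $\{i'<i\}\cup\{i'=i,\ j'\le j\}$, so $K_\infty(B)\le2$.

If $q$ is large in terms of $\phi$, $m$, $T$ and $\kappa$, then $\big|\|g\|_{\mathcal S_p}-|\phi(\theta)|\big|\le1/T$ everywhere. Thus $\|g\|_{\mathcal S_p}\ge1$ on $E=\{\theta\in I\}$, and $\|g\|_1\le5/T$. Now \eqref{eq:loc} follows from the triangle inequality. Neither $B$ nor $E$ depends on $p$.
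\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $\mu_j=j$, $A_j=2^je^{j^2}$ and $T_j=\lceil\exp(A_j^{C_0})\rceil$. Apply Lemma \ref{lem:matrix} with $T=T_j$ and $\kappa=1/(2j)$, and then Proposition \ref{prop:main}. We get blocks $\Sigma_j$ with $K_\infty(\Sigma_j)\le2+C_0$. For each $p\ne2$ and all large $j$, the block $\Sigma_j$ carries an $\mathcal S_p$-valued polynomial as in Lemma \ref{lem:glue}(b). That lemma gives both assertions.
\end{proof}

\subsection{Scalar coefficients}
A scalar polynomial is a localizer as soon as it is far from satisfying a Khintchine inequality, provided that it is normalized at the right level.

\begin{lemma}\label{lem:scalar}
Let $g\ne0$ be a scalar polynomial on $\TT^d$ and let $R=\|g\|_{4/3}/\|g\|_1$. Then a multiple of $g$ is a $T$-localizer on some set $E$, with $T\ge R^3/432$.
\end{lemma}

\begin{proof}
The function $y\mapsto y^{3/2}\mes(|g|\ge y)$ is upper semicontinuous. It tends to $0$ at $0$ and vanishes for large $y$, so it attains its maximum. After multiplying $g$ by a constant, we may assume that this happens at $y=1$. With $\kappa=\mes(|g|\ge1)$, we then have
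\begin{equation}\label{eq:weak}
\mes(|g|\ge y)\le\kappa y^{-3/2}\qquad(y>0).
\end{equation}
Integrating the bound $\min(1,\kappa y^{-3/2})$ gives $\|g\|_{4/3}^{4/3}\le9\kappa^{8/9}$. Since $\|g\|_1\ge\kappa$, we get $R\le6\kappa^{-1/3}$. Let $T=\lfloor1/\kappa\rfloor$. Then $T\ge1/(2\kappa)\ge R^3/432$, and we may choose $E\subset\{|g|\ge1\}$ of measure $1/(2T)$.

Let $T'\le T$ and $y=(T'\kappa)^{2/3}$. Write $g=g'+g''$ with $g'=g\mathbf 1_{|g|>y}$. From \eqref{eq:weak},
\[
\|g'\|_1\le3\kappa y^{-1/2},\qquad\|g''\|_2^2\le4\kappa y^{1/2}.
\]
By orthogonality of the $Z_i$, the left-hand side of \eqref{eq:loc} is at most
\[
\int\Big(\sum_i|g(b_iw)|^2\Big)^{1/2}dw\le T'\|g'\|_1+\sqrt{T'}\,\|g''\|_2\le5y\le5\Big(\frac{T'}T\Big)^{2/3}.\qedhere
\]
\end{proof}

The next lemma is a consequence of the unconditionality of analytic martingales in $L_1$ (see \cite{Garling}). We recall the argument.

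\begin{lemma}\label{lem:cube}
For the lexicographic order, $\sup_dK_1(\{0,1\}^d)<\infty$.
\end{lemma}

\begin{proof}
Let $f$ have its spectrum in $\{0,1\}^d$ and let $y\in\{0,1\}^d$. Multiply $f$ by $\bar w^y$, and replace $w_k$ by $\bar w_k$ whenever $y_k=1$. The new polynomial $\tilde f$ has the same $L_1$-norm, and its spectrum is again in $\{0,1\}^d$. Consider the martingale $f_k=\EE(\tilde f\mid w_k,\dots,w_d)$, where $k$ decreases from $d+1$ to $1$.

The difference $f_k-f_{k+1}$ is $w_k$ times a function of $w_{k+1},\dots,w_d$. It collects the frequencies of $f$ which first differ from $y$ at the place $k$, and these are smaller than $y$ exactly when $y_k=1$. So the partial sum of $f$ up to $y$ corresponds to the martingale transform
\[
f_{d+1}+\sum_{k:\,y_k=1}(f_k-f_{k+1}).
\]
By subharmonicity, $(|f_k|^{1/2})$ is a submartingale. Doob's inequality in $L_2$ gives $\|\max_k|f_k|\|_1\le4\|f\|_1$. By Davis's theorem \cite{Davis}, the maximal function and the square function of a martingale have equivalent $L_1$-norms. The transform does not increase the square function, so its $L_1$-norm is at most $C\|f\|_1$.
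\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The polynomial $g_d=\prod_{k\le d}(1+w_k)$ has its spectrum in $\{0,1\}^d$, and
\[
\frac{\|g_d\|_{4/3}}{\|g_d\|_1}=\left(\frac{\|1+w\|_{4/3}}{\|1+w\|_1}\right)^d\longrightarrow\infty .
\]
By Lemma \ref{lem:scalar}, the cubes carry $T$-localizers with $T$ arbitrarily large. Apply Proposition \ref{prop:main} with $A=2^je^{j^2}$, and then Lemma \ref{lem:glue} with $\mu_j=j$. We obtain a totally divergent function. By Lemma \ref{lem:cube}, the operators $S_N$ are uniformly bounded on $H_1^\lambda(G)$. Since polynomials are dense in this space, $(h_{\lambda_n})$ is a basis.
\end{proof}

\section{Bohr's theorem and Khintchine inequalities}

This section contains the proof of Theorem \ref{thm:equiv}. We use the Carleson--Hunt theorem in its quantitative form: for $1<r\le2$, the maximal partial sum operator has norm at most $C(r-1)^{-C}$ on $L_r(\TT)$ \cite{Hunt,Arias}. A bound of the same form holds for polynomials $g$ with spectrum in any block (see also \cite[Section 2]{DSHelson}). To see this, choose an integer vector $(n_1,\dots,n_d)$ defining the order, apply the theorem to $t\mapsto g(w_1t^{n_1},\dots,w_dt^{n_d})$, and integrate in $w$.

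\begin{proof}[Proof that (iii) implies (ii)]
Assume \eqref{eq:bohr}. Fix $\delta>0$, $N\ge1$ and $f\in H_1^\lambda(G)$. Let $g=S_Nf$ and $B=\{\lambda_1,\dots,\lambda_N\}$. There is $C_\delta$ such that $K_\infty(B)\le C_\delta e^{\delta\lambda_N}$. As $S_N$ is a convolution with a measure, we also have $\|g\|_1\le C_\delta e^{\delta\lambda_N}\|f\|_1$.

Let $M=(2K_\infty(B))^C$, with the constant of (iii), and define $r$ by $1/r=1-1/(4M)$. H\"older's inequality gives
\[
\|g\|_r\le\|g\|_1^{1-1/M}\|g\|_{4/3}^{1/M}\le e\|g\|_1 .
\]
Since $r-1\ge1/(4M)$, we get
\[
\Big\|\max_{n\le N}|S_nf|\Big\|_1\le\Big\|\max_{n\le N}|S_ng|\Big\|_r\le CM^C\|g\|_1\le C_\delta'e^{C'\delta\lambda_N}\|f\|_1 ,
\]
where $C'$ does not depend on $\delta$. As $\delta$ is arbitrary, \eqref{eq:max} follows.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
By \eqref{eq:max}, the function $\sum_{j\ge1}e^{-2\delta j}\max_{\lambda_n\le j}|S_nf|$ is integrable. Hence $S_Nf(\omega)=O(e^{2\delta\lambda_N})$ almost everywhere. By Abel summation, \eqref{eq:series} converges on $\re s>2\delta$ for almost every $\omega$. We let $\delta\to0$ along a sequence.
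\end{proof}

\begin{proof}[Proof that (i) implies (iii)]
Suppose that (iii) fails for every constant. We construct $\mu_j$ and $\Sigma_j$ by induction, starting from $\mu_0=0$. Assume that $\mu_{j-1}$ is known. For $K\ge1$, put
\[
\mu(K)=\mu_{j-1}+1+j\log(2K),\qquad A(K)=2^je^{j\mu(K)} .
\]
There is $C_j$, depending only on $j$ and $\mu_{j-1}$, such that $A(K)\le(2K)^{C_j}$ for all $K\ge1$. By assumption, there are a block $B$ and a polynomial $g$ with spectrum in $B$ such that, with $K=K_\infty(B)$,
\[
\|g\|_{4/3}>\exp\big((2K)^{C_0C_j+3}\big)\|g\|_1 .
\]
Lemma \ref{lem:scalar} turns $g$ into a $T$-localizer with $T\ge\exp(A(K)^{C_0})$. Set $\mu_j=\mu(K)$, and let $\Sigma_j$ be given by Proposition \ref{prop:main} with $A=A(K)$. Then
\[
K_\infty(\Sigma_j)\le K+C_0\le e^{\mu_j/j}+C_0 .
\]
The frequency provided by Lemma \ref{lem:glue} therefore satisfies \eqref{eq:bohr}, and it carries a totally divergent scalar function. This also proves the last assertion of the theorem.
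\end{proof}

\section{Fourier series on the circle}

Corollary \ref{cor:circle} rests on the following variant of Lemma \ref{lem:glue}.

\begin{lemma}\label{lem:integers}
Let $r\in\{1,\infty\}$. Assume that there are blocks $B_j$ with $\sup_jK_r(B_j)<\infty$, and scalar polynomials $g_j$ with spectrum in $B_j$ such that $\|g_j\|_{4/3}/\|g_j\|_1\to\infty$. Then there is $\Lambda\subset\NN$ such that the partial sum operators are uniformly bounded, in the norm of $L_r(\TT)$, on functions with spectrum in $\Lambda$, and some $f\in L_1(\TT)$ with spectrum in $\Lambda$ has an almost everywhere divergent Fourier series.
\end{lemma}

\begin{proof}
Lemma \ref{lem:scalar} and Proposition \ref{prop:main} give blocks $\Sigma_j$ with $\sup_jK_r(\Sigma_j)<\infty$, carrying polynomials $F_j$ with $\|F_j\|_1\le6$ and $\mes(F_j^*>4^j)\ge1/20$.

Fix $j$. Let the order of $\Sigma_j\subset\ZZ^d$ be defined by a form with $\QQ$-independent coefficients $L_1,\dots,L_d$. For large $k$, the integer vector $(\lfloor kL_i\rfloor)_i$ defines the same order. The image of Haar measure under $t\mapsto(t^{\lfloor kL_i\rfloor})_i$ tends weakly to the Haar measure of $\TT^d$, as one sees on Fourier coefficients. Hence the $L_1$ and $L_\infty$ norms of the restrictions to this curve converge to the original norms. The convergence is uniform on the unit sphere of the finite-dimensional space of polynomials with spectrum in $\Sigma_j$. Moreover, the set $\{F_j^*>4^j\}$ is open. Taking $k$ large, we may thus assume that $\Sigma_j\subset\ZZ$, that $\sup_jK_r(\Sigma_j)<\infty$, and that
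\[
\|F_j\|_1\le7,\qquad\mes(F_j^*>4^j)\ge1/21 .
\]

Let $\Omega_j=\{t:F_j^*(t^{n_j})>4^j\}$. By the mixing property of the maps $t\mapsto t^n$, we can choose the integers $n_j\ge1$ successively so that $\Omega_j$ fills at least $1/22$ of each non-null atom of the algebra generated by $\Omega_1,\dots,\Omega_{j-1}$. Then almost every point lies in infinitely many $\Omega_j$. Next choose positive integers $m_j$ with $m_{j+1}\ge8m_j$ and $m_j+n_j\Sigma_j\subset[m_j/2,2m_j]$. Set
\[
\Lambda=\bigcup_j(m_j+n_j\Sigma_j),\qquad f(t)=\sum_j2^{-j}t^{m_j}F_j(t^{n_j}).
\]
The partial sums of $f$ are unbounded almost everywhere. On functions with spectrum in $\Lambda$, the projection onto the first $j$ blocks is a de la Vall\'ee Poussin mean, of norm at most $3$. So every partial sum operator has norm at most $3+6\sup_jK_r(\Sigma_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
For (a), apply Lemma \ref{lem:integers} with $r=1$ to the cubes and the polynomials $g_d$. Norm convergence follows from the density of polynomials.

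For (b), an integrable function with spectrum in a $\Lambda(q)$-set belongs to $L_q$, so its Fourier series converges almost everywhere by the Carleson--Hunt theorem. Conversely, suppose that some set of uniform convergence is not a $\Lambda(4/3)$-set. By the uniform boundedness principle, $K_\infty$ is bounded on its finite subsets. Lemma \ref{lem:integers} with $r=\infty$ then produces a set of uniform convergence carrying an almost everywhere divergent Fourier series.
\end{proof}

The localizers of Lemma \ref{lem:matrix} have no Hilbertian analogue, because disjointly supported matrices are orthogonal in $\mathcal S_2$. Those built on cubes are scalar, but Lemma \ref{lem:cube} controls their partial sums in $L_1$ only. By Theorem \ref{thm:equiv}, what remains of Bayart's question is exactly the following.

\begin{question}
Is $\log(\|g\|_{4/3}/\|g\|_1)$ bounded by a fixed power of $2K_\infty(B)$, for all blocks $B$ and all nonzero scalar polynomials $g$ with spectrum in $B$?
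\end{question}

\end{document}
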